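\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\p}{\partial}

\begin{document}
\title{A direct proof of the normal form theorem\\
for deformations of exact Poisson pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Arsie and Lorenzoni showed that a deformation of an
exact semisimple Poisson pencil of hydrodynamic type with polynomial central
invariants has a normal form, in which each order is annihilated by a prescribed
power of the Lie derivative along the Liouville field. Their proof depends on the
classification of deformations by central invariants and on explicit logarithmic
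representatives of the bi-Hamiltonian cohomology. We give a proof that assumes
neither. The one rigidity property that is needed is proved directly, by showing
that a certain triangular operator has positive diagonal entries. Neither
quasi-Miura transformations nor spectral sequences are used. The normal form of
homogeneous pencils follows in the same way.

\section{Introduction}

In the approach of Dubrovin and Zhang to integrable PDEs \cite{DZ}, one studies
Poisson pencils
\begin{equation}\label{pencil}
\Pi_\lambda=\omega_\lambda+\sum_{k\ge1}\epsilon^k\,(P_{2,k}-\lambda P_{1,k}),
\qquad \omega_\lambda=\omega_2-\lambda\omega_1,
\end{equation}
up to Miura transformations. Here $\omega_\lambda$ is a semisimple pencil of
hydrodynamic type, and $P_{1,k}$, $P_{2,k}$ are local bivectors containing $k+1$
derivatives. To such a pencil one attaches $n$ functions $c_i(u^i)$ of the
canonical coordinates, its \emph{central invariants}. The pencil $\omega_\lambda$
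is \emph{exact} if
\[
\Lie_e\,\omega_1=0,\qquad \Lie_e\,\omega_2=\omega_1
\]
for some vector field $e$. Our subject is the following theorem of Arsie and
Lorenzoni \cite[Theorem 7]{AL}, who write $n-1$ for our $m$.

\begin{theorem}\label{main}
Suppose that $\omega_\lambda$ is exact and that the central invariants of
$\Pi_\lambda$ are polynomials of degree at most $m$. Then a Miura transformation
brings $\Pi_\lambda$ to the form
\[
\omega_\lambda+\sum_{k\ge1}\epsilon^{2k}P_{2k},\qquad
\Lie_e^{\,km+1}P_{2k}=0\quad\text{for all }k\ge1 .
\]
\end{theorem}

The case $m=0$ is due to Falqui and Lorenzoni \cite{FL}. Both papers argue order
by order in $\epsilon$, and most of the work lies in the description of the
second bi-Hamiltonian cohomology which they import from \cite{LZ,DLZ}. That
description is obtained by trivializing the pencil with transformations rational
in the derivatives (the quasi-triviality theorem), and then deciding when the
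denominators can be removed. A second route was found later by Carlet, Posthuma
and Shadrin \cite{CPS} and by Carlet, Kramer and Shadrin \cite{CKS}. It uses three
nested spectral sequences and further cohomology computations in low degrees. It
does not recover the formula for the central invariants, on which the hypothesis
of Theorem \ref{main} is placed.

We keep the order by order scheme of \cite{FL,AL} and simplify the proof in two
ways.
\begin{enumerate}
\item The classification theory is replaced by three short lemmas, which give the
rigidity statement we need (Theorem \ref{rigid}). No cohomology of an induced
complex is computed. A cocycle is removed by repeating one explicit move, and the
Cayley--Hamilton theorem shows that the process stops. The orders $\epsilon$ and
$\epsilon^2$ reduce to the same move because the pencil is linear in $\lambda$.
\item Theorem \ref{main} then follows from one induction step, the same at all
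orders. We do not remove the odd orders beforehand, put the $\epsilon^2$ term in a
standard form, or compute the Lie derivatives of that form.
\end{enumerate}
Beyond the standard formalism we quote only two integrability results: the
Poincar\'e lemma for a single bracket, and Darboux's classical theorem on
compatible first order systems.

Several ideas in Section \ref{coh} are borrowed. The passage to densities that are
polynomial in $\lambda$ is due to Liu and Zhang \cite{LZ2}; see also \cite{B}. The
grading by jet degree, the content of Lemma \ref{koszul} and the weights
\eqref{T} come from \cite{CPS}, where the case $\ell>p$ of Lemma \ref{acyclic} was
first established. Our contribution is the direct proof of Lemma \ref{acyclic},
its use in low degrees through Lemma \ref{low}, and the uniform induction.

Sections \ref{disp} and \ref{central} fix the notation and recall the central
invariants. Section \ref{coh} proves the rigidity statement. Theorem \ref{main} is
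proved in Section \ref{exact}, and its homogeneous counterpart in Section
\ref{hom}.

\section{The dispersionless case}\label{disp}

As usual, the theory is local. We work on a small ball $U$ in the canonical
coordinates $u^1,\dots,u^n$, which are pairwise distinct on $U$. The flat metrics
of $\omega_1$ and $\omega_2$ are diagonal, with nonvanishing entries
$g_1^{ii}=f^i$ and $g_2^{ii}=u^if^i$ \cite{Fe}. All sums are written explicitly,
and $\p_i=\p/\p u^i$.

We use the standard description of multivectors by odd variables \cite{G,LZ2}. Let
$\A$ be the algebra of polynomials over $C^\infty(U)$ in the even variables
$u^{i,s}$, $s\ge1$, and the odd variables $\theta_i^s$, $s\ge0$, with
$\theta_i=\theta_i^0$. The total derivative $\p$ sends $u^i$ to $u^{i,1}$ and
raises $s$ by one. Its kernel consists of the constants. Let $\A^p_\ell$ be the
part of $\A$ with $p$ odd factors and $\ell$ derivatives. The \emph{jet degree} of
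a monomial is its number of factors $u^{i,s}$, $s\ge1$. For $z\in\A[\lambda]$ we
write $z_r$ for the component of jet degree $r$.

Local multivectors are the classes $\int a$ in $\F=\A/\p\A$. A vector field is
$\int\sum X^i\theta_i$, and a skew-adjoint operator $P^{ij}$ is the bivector
$\frac12\int\sum\theta_iP^{ij}\theta_j$. Put $d_1=[\omega_1,\cdot\,]$ and
$d_2=[\omega_2,\cdot\,]$, and let
\[
g^i=(u^i-\lambda)f^i,\qquad
\gamma_{ij}=\frac{\p_if^j}{2f^j}\quad(i\ne j),\qquad \gamma_{ii}=0 .
\]
Then $\omega_\lambda=\int\bigl(\frac12\sum_i g^i\theta_i\theta_i^1
+\sum_{i,j}g^i\gamma_{ij}u^{j,1}\theta_i\theta_j\bigr)$. Its variational
derivatives define an odd derivation $D$ of $\A[\lambda]$ commuting with $\p$:
\begin{align}
Du^i&=g^i\theta_i^1+\tfrac12(\p g^i)\theta_i
 +\sum_{j\ne i}\bigl(g^i\gamma_{ij}u^{j,1}-g^j\gamma_{ji}u^{i,1}\bigr)\theta_j,
 \label{Du}\\
D\theta_i&=\sum_j\Bigl(\tfrac12(\p_ig^j)\,\theta_j\theta_j^1
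 +g^j\gamma_{ji}\,\p(\theta_i\theta_j)\Bigr)+(\text{terms of jet degree }1).
 \label{Dth}
\end{align}
The definition of the Schouten bracket and the Jacobi identity for
$\omega_\lambda$ give \cite{LZ2}
\[
\int Da=(d_2-\lambda d_1)\int a,\qquad D^2=0 .
\]

The Poincar\'e lemma for $\omega_1$ \cite{G,DMS,DZ} states that
\begin{equation}\label{poincare}
Q\in\F^p_\ell,\quad p,\ell\ge1,\quad d_1Q=0
\qquad\Longrightarrow\qquad Q\in d_1\F^{p-1}_{\ell-1}.
\end{equation}
In particular the deformation of $\omega_1$ can be removed, so we may assume that
$\Pi_\lambda=\omega_\lambda+\sum_{k\ge1}\epsilon^kP_k$ with $P_k\in\F^2_{k+1}$.
The Jacobi identity then reads
\begin{equation}\label{MC}
d_1P_k=0,\qquad d_2P_k=-\frac12\sum_{a+b=k}[P_a,P_b].
\end{equation}
For $K\in\F^0_{k-1}$, the Miura transformation generated by the vector field
$-\epsilon^kd_1K$ preserves $\omega_1$ and $P_1,\dots,P_{k-1}$, and acts at order
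$k$ by
\begin{equation}\label{gauge}
P_k\longmapsto P_k-d_2d_1K .
\end{equation}

\section{Central invariants}\label{central}

The \emph{symbol} of an operator is obtained by putting $u^{i,s}=0$ for $s\ge1$
and replacing $\p$ by a variable $\xi$. For $P\in\F^2_\ell$ it has the form
$\sigma(P)\xi^\ell$, where the matrix $\sigma(P)$ is symmetric for odd $\ell$ and
skew for even $\ell$. Symbols multiply under composition. Hence a Miura
transformation $u\mapsto u+O(\epsilon)$, whose linearization has symbol $S(\xi)$,
acts on the symbol of the pencil by
\begin{equation}\label{symbol}
\Pi_\lambda(\xi)\longmapsto S(\xi)\,\Pi_\lambda(\xi)\,S(-\xi)^T .
\end{equation}
It therefore preserves the roots $\lambda=u^i+3f^ic_i\,\epsilon^2\xi^2+\cdots$ of
$\det\Pi_\lambda(\xi)=0$. This expansion defines the central invariants $c_i$
\cite{DLZ2}; it agrees with the formula used in \cite{AL}, see \cite{FL}. If
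$P_1=0$, it gives
\begin{equation}\label{ci}
\sigma(P_2)^{ii}=3(f^i)^2c_i .
\end{equation}

We shall need $\sigma(d_2d_1K)$ for two kinds of functionals. Let $\nabla$ be the
Levi-Civita connection of $g_1$, and put
\begin{equation}\label{K}
\begin{aligned}
\ell=2:&\qquad K=\textstyle\int\phi(u),
 &\quad\kappa_{ij}&=\nabla_i\nabla_j\phi,\\
\ell=3:&\qquad K=\textstyle\int\sum_j\phi_j(u)u^{j,1},
 &\quad\kappa_{ij}&=\p_i\phi_j-\p_j\phi_i .
\end{aligned}
\end{equation}
In both cases the components of $d_1K$ are $-\sum_jf^i\kappa_{ij}u^{j,\ell-1}$, up
to terms of jet degree $2$. The infinitesimal form of \eqref{symbol} shows that
$P=d_2d_1K$ satisfies
\begin{equation}\label{kappa}
\sigma(P)^{ij}=(u^j-u^i)f^if^j\kappa_{ij}.
\end{equation}

\section{Bi-Hamiltonian cohomology}\label{coh}

In this section we give a direct proof of the following result of \cite{LZ,DLZ}.
Exactness is not assumed.

\begin{theorem}\label{rigid}
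Let $P\in\F^2_\ell$, $\ell\ge2$, satisfy $d_1P=d_2P=0$. If $\ell=3$, assume also
that the diagonal of $\sigma(P)$ vanishes. Then $P=d_2d_1K$ for some
$K\in\F^0_{\ell-2}$. For $\ell=2$ the ball $U$ may have to be shrunk.
\end{theorem}

Split $D=D_{-1}+D_0+\cdots$ according to the change of jet degree. By \eqref{Du},
\[
D_{-1}=\sum_ig^i\Delta_i,\qquad
\Delta_i=\sum_{s\ge1}\theta_i^{s+1}\frac{\p}{\p u^{i,s}} .
\]
Call $u^{i,s}$ and $\theta_i^{s+1}$, $s\ge1$, the \emph{higher variables of index
$i$}. Let $\pi_i$ be the homomorphism on $\A[\lambda]$ that puts $\lambda=u^i$ and
kills the higher variables of all other indices. Its image is a subalgebra
$\B_i\subset\A$, and $\pi_iD_{-1}=0$.

\begin{lemma}\label{koszul}
Suppose that $D_{-1}z=0$ and that each monomial of $z\in\A[\lambda]$ contains a
higher variable. Then $\pi_iz\in\Delta_i\B_i$ for all $i$, and $z-\sum_i\pi_iz$ is
$D_{-1}$-exact.
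\end{lemma}

\begin{proof}
The operator $D_{-1}$ preserves the number $N_i$ of higher variables of index $i$,
so we may assume that these numbers are fixed. For
$\iota_i=\sum_{s\ge1}u^{i,s}\,\p/\p\theta_i^{s+1}$ we have
\[
\Delta_i\iota_i+\iota_i\Delta_i=N_i,\qquad
D_{-1}\iota_i+\iota_iD_{-1}=(u^i-\lambda)f^iN_i .
\]
So if $N_i>0$, the product of $u^i-\lambda$ and any closed element is exact.

If $N_i,N_j>0$ with $i\ne j$, then $(u^i-u^j)z$ is exact. Hence so is $z$, and all
its projections vanish. If only $N_i$ is positive, then $\Delta_i$ kills every
coefficient of $z$ as a polynomial in $\lambda$. Therefore it kills $\pi_iz$ and
$(z-\pi_iz)/(u^i-\lambda)$, and both claims follow.
\end{proof}

\begin{lemma}\label{acyclic}
Let $z\in\A^p_\ell[\lambda]$ and $Dz=0$. If $\ell>p$ or $z_0=0$, then $z=Dy$ for
some $y\in\A^{p-1}_{\ell-1}[\lambda]$. If $z_0=0$, one can take $y_0=0$.
\end{lemma}

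\begin{proof}
Let $z_r$ be the lowest component of $z$. We remove it, without creating lower
ones, by subtracting elements $Dy$ with $y$ of jet degree $r$ or $r+1$. This
suffices, since jet degrees do not exceed $\ell$.

The equation $Dz=0$ begins with
\begin{equation}\label{lowest}
D_{-1}z_r=0,\qquad D_0z_r+D_{-1}z_{r+1}=0 .
\end{equation}
As $\ell>p$ or $r\ge1$, each monomial of $z_r$ contains a higher variable. Put
$\zeta_i=\pi_iz_r$. By Lemma \ref{koszul}, $\zeta_i\in\Delta_i\B_i$, and at any
stage we can arrange that $z_r=\sum_i\zeta_i$ without changing the $\zeta_i$. So we
have to make the $\zeta_i$ vanish.

\smallskip\noindent\emph{Different indices do not interact.} By \eqref{Dth},
\begin{equation}\label{D0}
D_0\theta_k^s=\sum_j\Bigl(\tfrac12(\p_kg^j)\,\p^s(\theta_j\theta_j^1)
+g^j\gamma_{jk}\,\p^{s+1}(\theta_k\theta_j)\Bigr).
\end{equation}
Let $k\ne i$ and $s\ge2$. The term $j=i$ is divisible by $u^i-\lambda$, and each
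monomial in the other terms contains a higher variable of index $j$ or $k$. Thus
$\pi_i$ kills both $\theta_k^s$ and $D_0\theta_k^s$. Every monomial of an element
of $\Delta_k\B_k$ has such a factor $\theta_k^s$, so
\begin{equation}\label{sep}
\pi_iD_0(\Delta_k\B_k)=0\qquad(k\ne i).
\end{equation}
Applying $\pi_i$ to \eqref{lowest}, we get $\pi_iD_0\zeta_i=0$.

\smallskip\noindent\emph{The move.} Fix $i$ and put
\[
h=\frac1{f^i}\frac{\p}{\p\theta_i^1},\qquad
T=\pi_i(D_0h+hD_0):\B_i\to\B_i .
\]
The operator $h$ commutes with $\pi_i$ and anticommutes with $\Delta_i$. Hence
$h\zeta_i\in\Delta_i\B_i$, $D_{-1}h\zeta_i=0$ and $\pi_iD_0h\zeta_i=T\zeta_i$. For
a constant $w\ne0$, subtracting $D(h\zeta_i)/w$ from $z$ therefore has the effect
\begin{equation}\label{move}
\zeta_i\longmapsto(1-T/w)\,\zeta_i ,
\end{equation}
and by \eqref{sep} it does not change the other $\zeta_k$.

\smallskip\noindent\emph{Finitely many moves suffice.} The operator $T$ is a
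derivation of $\B_i$. It kills functions, and also $\theta_j$ and $\theta_j^1$ for
$j\ne i$, because in their images under $D_0$ the coefficient of $\theta_i^1$ is
divisible by $u^i-\lambda$. For the remaining generators we use \eqref{D0} and
\[
\frac{\p(Du^{i,s})}{\p\theta_i^1}=\Bigl(1+\frac s2\Bigr)\p^sg^i,\qquad
\frac{\p}{\p\theta_i^1}\,\p^s(\theta_i\theta_i^1)=(s-1)\theta_i^s,\qquad
\pi_i(\p_ig^i)=f^i .
\]
They give
\begin{equation}\label{T}
Tu^{i,s}=\frac{s+2}2\,u^{i,s},\qquad
T\theta_i^s=\frac{s-1}2\,\theta_i^s
+(\text{a combination of }\theta_j^s,\ j\ne i).
\end{equation}
So $T$ is $C^\infty(U)$-linear, and it is triangular when monomials are ordered by
their number of odd factors of index $i$.

Consider the finitely many monomials of $\B_i\cap\A^p_\ell$ of jet degree $r$. If
the factors of index $i$ in such a monomial carry $\ell_i$ derivatives, and $p_i$
of them are odd, its diagonal entry is
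\[
w=r+\tfrac12(\ell_i-p_i).
\]
If $r\ge1$, then $w>0$, because $\theta_i$ occurs at most once and so
$\ell_i-p_i\ge-1$. If $\ell>p$, then $w>0$, because the other factors are
$\theta_j$ or $\theta_j^1$ and so $\ell_i-p_i\ge\ell-p$. By the Cayley--Hamilton
theorem, the product of the operators $1-T/w$ over these monomials vanishes on
their span. The corresponding moves \eqref{move} kill $\zeta_i$.
\end{proof}

Lemma \ref{acyclic} will settle the case $\ell\ge4$ at once. For $\ell=2,3$ we
first remove the terms of jet degree zero.

\begin{lemma}\label{low}
Let $P$ be as in Theorem \ref{rigid}, with $\ell=2$ or $3$. After subtracting a
suitable $d_2d_1K$, we can write $P=\int a$ and $Da=\p b$ with $a_0=b_0=0$.
\end{lemma}

\begin{proof}
The diagonal of $\sigma(P)$ is zero. Define $\kappa_{ij}$, $i\ne j$, by
\eqref{kappa}; it is symmetric for $\ell=2$ and skew for $\ell=3$. Integrating by
parts, choose a density $a$ with
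\[
a_0=\frac12\sum_{i\ne j}(u^i-u^j)f^if^j\kappa_{ij}\,\theta_i^1\theta_j^{\ell-1},
\qquad a_1=\sum_ku^{k,1}q_k .
\]
Since $d_1P=d_2P=0$, we have $Da=\p b$ with $b\in\A^3_\ell[\lambda]$ of degree at
most one in $\lambda$.

\smallskip\noindent\emph{A point where $\kappa=0$.} At such a point, the part of
$Da=\p b$ of jet degree zero is
\begin{equation}\label{point}
\sum_kg^k\bigl(\theta_k^1\,\p_ka_0+\theta_k^2\,q_k\bigr)
=\sum_{k,s}\theta_k^{s+1}\frac{\p b_0}{\p\theta_k^s}.
\end{equation}
The left side contains no $\theta^s_k$ with $s\ge3$. Looking at the highest $s$
that occurs in $b_0$, we see that $b_0$ contains none with $s\ge2$. So $b_0$ is a
combination of the monomials $\theta_i^{\ell-2}\theta_j^1\theta_k^1$. Let
$\beta(\lambda)$ be the coefficient of one of them. Compare the coefficients of
$\theta_i^{\ell-2}\theta_j^1\theta_k^2$ in \eqref{point} and put $\lambda=u^k$,
which removes $q_k$. We find $\beta(u^k)=0$ if $\ell=2$, and
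$2\beta(u^k)=C_{ijk}$ if $\ell=3$, where
\[
C_{ijk}=(u^i-u^k)(u^j-u^k)f^if^jf^k\,(\p_i\kappa_{jk}-\p_j\kappa_{ik}).
\]

For $\ell=2$, the affine function $\beta$ vanishes at $u^k$ and likewise at $u^j$,
so $b_0=0$. The coefficient of $\theta_i^1\theta_j^1\theta_k^1$ in \eqref{point},
at $\lambda=u^k$, then gives $C_{ijk}=0$. For $\ell=3$, we use that the second
divided difference of $\beta$ at $u^i,u^j,u^k$ is zero. Thus, at our point and for
distinct $i,j,k$,
\begin{equation}\label{compat}
\nabla_i\kappa_{jk}=\nabla_j\kappa_{ik}\quad(\ell=2),\qquad
\p_i\kappa_{jk}+\p_j\kappa_{ki}+\p_k\kappa_{ij}=0\quad(\ell=3).
\end{equation}
Since $g_1$ is diagonal, $\nabla_i\kappa_{jk}$ involves only off-diagonal entries
of $\kappa$.

\smallskip\noindent\emph{An arbitrary point.} The conditions \eqref{compat} are
linear, and the tensors \eqref{K} satisfy them because $\nabla$ is flat. By
subtracting such a tensor we can make $\kappa$ vanish at any given point. Hence
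\eqref{compat} holds everywhere.

Now \eqref{compat} allows us to solve \eqref{K}, with $i\neq j$, for $K$. For
$\ell=3$ this is the ordinary Poincar\'e lemma. For $\ell=2$ we use Darboux's
theorem \cite[Livre III, Ch.~I]{Da}, see also \cite{BJK}: a smooth linear system
that prescribes $\p_j\phi_i$ for all $j\ne i$ has smooth local solutions if its
cross-derivative conditions hold identically. For the system
$\nabla_j\phi_i=\kappa_{ij}$, $i\ne j$, these conditions are \eqref{compat}, again
by flatness. A solution is a gradient because $\kappa$ is symmetric.

After subtracting $d_2d_1K$ we have $\kappa=0$ identically, so $a_0=0$. The
computation above now applies at every point and gives $\beta(u^j)=\beta(u^k)=0$.
Hence $b_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Write $P=\int a$ and $Da=\p b$ with $b\in\A^3_\ell[\lambda]$. If $\ell\le3$, we
arrange that $a_0=b_0=0$. From $\p Db=D^2a=0$ we get $Db=0$. By Lemma
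\ref{acyclic}, $b=Dy$, with $y_0=0$ if $\ell\le3$. The same lemma applies to the
cocycle $a-\p y$, which is therefore $D$-exact. Thus
\[
P=(d_2-\lambda d_1)X,\qquad
X=X_0+\dots+\lambda^NX_N\in\F^1_{\ell-1}[\lambda].
\]
The coefficient of $\lambda^{N+1}$ gives $d_1X_N=0$, so $X_N=d_1K$ by
\eqref{poincare}. If $N>0$, adding $\lambda^{N-1}(d_2-\lambda d_1)K$ to $X$ lowers
$N$. When $N=0$ we have $P=d_2d_1K$.
\end{proof}

\paragraph{KdV.} For $n=1$ and $f^1=1$, the dispersive term of the KdV pencil is a
multiple of $\int a$ with $a=\theta^1\theta^2$. Here
$b=\frac12\theta\theta^1\theta^2$ has $w=0$, so the moves \eqref{move} leave it
unchanged. This is how the central invariant escapes the argument.

\section{Deformations of exact Poisson pencils}\label{exact}

Let $\omega_\lambda$ be exact and put $L=\Lie_e$. As observed in \cite{FL}, the
diagonal entries of $Lg_1=0$ and $Lg_2=g_1$ are
\[
e(f^i)-2f^i\p_ie^i=0,\qquad
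e^if^i+u^i\bigl(e(f^i)-2f^i\p_ie^i\bigr)=f^i .
\]
Hence $e=\sum_i\p_i$ and $e(f^i)=0$. So $L$ acts on multivectors by applying $e$ to
their coefficients. It is surjective on each $\F^0_\ell$, since we can integrate
along $e$ from the hyperplane orthogonal to $e$ through the centre of $U$. It is
also a derivation of the Schouten bracket, so $Ld_1=d_1L$ and $Ld_2=d_2L+d_1$. In
particular $L$ commutes with $d_2$ on $\ker d_1$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $R_k=1$ for odd $k$, and $R_{2k}=L^{km+1}$. We must arrange that $R_kP_k=0$ for
all $k$. Suppose that this holds at all orders below $k$.

Then $R_k[P_a,P_b]=0$ whenever $a+b=k$. Indeed, the bracket is zero if $a$ or $b$
is odd. Otherwise, every term of the Leibniz expansion applies $L$ more than
$am/2$ times to $P_a$ or more than $bm/2$ times to $P_b$. By \eqref{MC}, the
bivector $R_kP_k$ is killed by $d_1$ and $d_2$. If $k=2$, then $P_1=0$ and
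\eqref{ci} gives
\[
\sigma(R_2P_2)^{ii}=3(f^i)^2\,e^{m+1}(c_i)=0 .
\]
By Theorem \ref{rigid} and the surjectivity of $R_k$, there is $K\in\F^0_{k-1}$
such that
\[
R_kP_k=d_2d_1R_kK=R_k\,d_2d_1K .
\]
The transformation \eqref{gauge} now makes $R_kP_k=0$.

This transformation is the identity modulo $\epsilon^k$, and the ball is shrunk
only at $k=1$. So the composition of all the steps is a Miura transformation.
\end{proof}

In \cite{AL} the term $P_2$ is taken to be the explicit cocycle of \cite{LZ}. This
choice can be made here too. By Theorem \ref{rigid}, $P_2$ can be replaced by any
cocycle satisfying \eqref{ci}. The cocycle of \cite{LZ} is linear in the $c_i$ and
their derivatives, with $e$-invariant coefficients. It is therefore killed by
$L^{m+1}$, and the induction resumes at $k=3$.

The passage to constant central invariants \cite[Theorem 9]{AL} follows as it does
there.

\begin{corollary}
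For a pencil in the form of Theorem \ref{main}, put $Q_{2k}=L^{km}P_{2k}/(km)!$.
Then $\omega_\lambda+\sum_k\epsilon^{2k}Q_{2k}$ is an exact Poisson pencil, and its
$i$-th central invariant is the coefficient of $(u^i)^m$ in $c_i$.
\end{corollary}

\begin{proof}
Apply $L^{km}/(km)!$ to \eqref{MC} at order $2k$. Only one term survives in the
Leibniz expansion of $[P_{2a},P_{2b}]$, namely $[Q_{2a},Q_{2b}]$. The other claims
follow from $LQ_{2k}=0$ and \eqref{ci}.
\end{proof}

\section{Deformations of homogeneous Poisson pencils}\label{hom}

A different choice of the operators $R_k$ gives \cite[Theorem 11]{AL}. For a later
treatment of homogeneous pencils by variational bi-Hamiltonian cohomology, see
\cite{LWZ}.

\begin{theorem}
Let $E=\sum_iu^i\p_i$. Suppose that $\Lie_E\,\omega_1=(d-2)\omega_1$,
$\Lie_E\,\omega_2=(d-1)\omega_2$ and $E(c_i)=mc_i$ for all $i$, where $d$ and $m$
are constants. Then a Miura transformation brings $\Pi_\lambda$ to the form
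$\omega_\lambda+\sum_{k\ge1}\epsilon^{2k}P_{2k}$ with
\[
\Lie_EP_{2k}=\mu_kP_{2k},\qquad \mu_k=(k+1)(d-1)+km .
\]
\end{theorem}

\begin{proof}
Repeat the induction with $L=\Lie_E$, $R_{2k}=L-\mu_k$, and $R_k=1$ for odd $k$.
The odd steps are unchanged. We now have
\[
Ld_1=d_1(L+d-2),\qquad Ld_2=d_2(L+d-1),\qquad \mu_a+\mu_b=\mu_{a+b}+d-1,
\]
so \eqref{MC} shows again that $d_1$ and $d_2$ kill $R_{2k}P_{2k}$. Since
$E(f^i)=d\cdot f^i$ and $\mu_1=2d+m-2$, we also have
$\sigma(R_2P_2)^{ii}=(E-2-\mu_1)\bigl(3(f^i)^2c_i\bigr)=0$.

Finally, $R_{2k}d_2d_1=d_2d_1(L+C)$ for a constant $C$, so it remains to see that
$L+C$ is surjective on $\F^0_\ell$. On the coefficient of a monomial of jet degree
$r$ it acts as $E+r+C$. As $0\notin U$, we can solve the resulting linear ODE along
each ray from the origin, starting at the midpoint of its intersection with $U$.
\end{proof}

\section{Conclusions}

Both normal forms follow from the Leibniz rule and Theorem \ref{rigid}. That theorem
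rests in turn on the positivity of the weights $w$ and on the linearity of the
pencil in $\lambda$. The argument does not prove quasi-triviality, nor the
existence of a deformation with given central invariants, and the normal forms
require neither. It uses $u^i\ne u^j$ in an essential way, and we do not know what
remains of it for non-semisimple pencils.

\end{document}
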